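\documentclass{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\grad}{\nabla}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\MA}{\mathrm{MA}_s}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}

\title{Solving a nonlocal Monge-Amp\`ere equation by contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Caffarelli and Silvestre on existence,
uniqueness and $C^{1,1}$ regularity for their nonlocal Monge-Amp\`ere equation
in the whole space. The solution is a limit of fixed points of contractions
which preserve convexity and an upper bound on the Hessian.
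\end{abstract}

\section{Introduction}

On convex functions, the Monge-Amp\`ere operator is an infimum of linear
operators,
\[ d\,(\det D^2u)^{1/d}
   = \inf\{\operatorname{tr}(a D^2u) : a>0,\ \det a=1\}. \]
This formula suggests nonlocal versions of order $s\in(1,2)$. Caffarelli and
Charro \cite{CC} deform the kernel $|y|^{-d-s}$ by linear maps of determinant
one. Caffarelli and Silvestre \cite{CS} allow every rearrangement of that
kernel. Their operator is
\[ \MA u(x)=\inf_K\int_{\R^d}
   \big(u(x+y)-u(x)-y\cdot\grad u(x)\big)K(y)\dd y, \]
where $K$ has the same distribution function as $|y|^{-d-s}$. Their main result
\cite[Theorem 5.9]{CS} concerns the problem
\begin{equation}\label{e:problem}
\MA u=u-\varphi \quad\text{in }\R^d,
\qquad u(x)-\varphi(x)\to0 \quad\text{as }|x|\to\infty .
\end{equation}
It says that if $\varphi$ is smooth, strictly convex and asymptotic to a cone,
then there is exactly one solution, and this solution is $C^{1,1}$. Here we give
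a simpler proof, which only requires that $\varphi$ be convex with bounded
gradient and bounded Hessian. The precise statement is Theorem \ref{t:main}.

The proof in \cite{CS} is by Perron's method, with an upper barrier built from
the resolvent of the fractional Laplacian. That the envelope is a subsolution is
shown either through a H\"older estimate for $\MA u$ or by duality with modified
kernels. That it is a supersolution requires a perturbation argument near the
extreme points of its flat pieces. Caffarelli and Soria-Carro \cite{CSC} also
use Perron's method and barriers for a related family of operators. We are not
aware of another approach in the literature.

Our argument needs none of these steps. We write $\MA$ as an integral over
scales $r$ of the least average on sets of volume $|B_r|$. We discard the scales
$r<\eps$, and we replace $\grad u(x)$ by a free slope $b\in\R^d$ over which we
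maximize. The new equation is a fixed point problem for a contraction. Since the
competing sets can be translated, each slope contributes an affine function of
$x$, so the contraction preserves convexity. It also preserves the bounds on the
gradient and the Hessian. Thus the approximate solutions are $C^{1,1}$ by
construction, and we can let $\eps\to0$ at each point. The condition at infinity
then follows from the equation.

Several ingredients come from earlier work. The uniqueness argument is that of
\cite[Lemma 4.1 and Proposition 5.1]{CS}, and Proposition \ref{p:formula} is a
variant of the rearrangement formulas in \cite[Section 3]{CS}. Second
differences are bounded by concavity and translation invariance in
\cite[Lemma 5.5]{CS}; see also \cite{CC}. Truncated kernels appear in
\cite[Lemma 4.3]{CS}, and an existence proof through a different regularization
is suggested, but not carried out, in \cite[Section 6.2]{CS}. Monotone
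approximations and discounted contractions are standard devices
\cite{BS,Blackwell}. Extremal averages over sets of given volume occur in the
mean value formula of \cite{BCMR}, where the sets are ellipsoids, and in the
metronoids of \cite{HS}. No result from these papers is used in the proofs below.

Section \ref{s:definitions} fixes the definitions. In section \ref{s:averages}
we express the operator through averages, and in section \ref{s:properties} we
prove three properties of these averages. We solve \eqref{e:problem} in section
\ref{s:problem}. The last section contains remarks that the proof does not need.

\section{Definitions}\label{s:definitions}

\subsection{The operator}

Throughout, $d\ge1$ and $s\in(1,2)$. A measurable kernel $K\ge0$ is
\emph{admissible} if $|\{K>r^{-d-s}\}|=|B_r|$ for every $r>0$. For a measurable
function $f\ge0$ we put
\[ I(f)=\inf\Big\{\int_{\R^d} fK\dd y : K\text{ admissible}\Big\}. \]
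We write $\partial u(x)$ for the set of $b\in\R^d$ such that
$u(x+y)\ge u(x)+b\cdot y$ for all $y\in\R^d$. In expressions such as
$I(\cdot)$, the variable of the function is always called $y$. The following is
the pointwise definition of \cite[Definition 3.4]{CS}.

\begin{defn}
For $u:\R^d\to\R$ and $x\in\R^d$, let
\[ \MA u(x)=\sup_{b\in\partial u(x)} I\big(u(x+y)-u(x)-b\cdot y\big), \]
with the value $-\infty$ if $\partial u(x)$ is empty.
\end{defn}

A solution of \eqref{e:problem} is a function $u:\R^d\to\R$ which satisfies the
condition at infinity and satisfies the equation at every point.

\subsection{Two classes of convex functions}

We assume that $\varphi$ is convex and that, for some constants $L,M>0$, the
function $u=\varphi$ satisfies
\begin{equation}\label{e:bounds}
u(x+z)-u(x)\le L|z|,\qquad u(x+z)+u(x-z)-2u(x)\le M|z|^2
\end{equation}
for all $x,z\in\R^d$. For a convex function, \eqref{e:bounds} is equivalent to
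$u\in C^{1,1}$ with $|\grad u|\le L$ and $0\le D^2u\le M\,\mathrm{Id}$, as one
sees by mollification.

This covers the setting of \cite{CS}. A convex function asymptotic to a cone
grows at most linearly, so it is Lipschitz. The smoothness assumed there
includes a global bound on the Hessian, since the estimate
\cite[Lemma 5.5]{CS} is in terms of $\max|D^2\varphi|$. We show in section
\ref{s:hessian} that the theorem is false without such a bound.

Let $h(r)=\min(Mr^2,2Lr)$, and define
\begin{align*}
\cC&=\{u\text{ convex}: u\text{ satisfies \eqref{e:bounds} and }
        u-\varphi\text{ is bounded}\},\\
\cF&=\{f\text{ convex}: f\text{ is $2L$-Lipschitz and }
        0\le f(y)\le h(|y|)\}.
\end{align*}
The set $\cC$ contains $\varphi$ and is complete for the uniform distance. It is
convex, and it is invariant under translations and the addition of constants.
Each $f\in\cF$ is nondecreasing along rays from the origin. For $u\in\cC$ we
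write
\[ \tilde u_x(y)=u(x+y)-u(x)-y\cdot\grad u(x). \]
Since $\tilde u_x(-y)\ge0$, we have
\begin{equation}\label{e:second}
0\le\tilde u_x(y)\le u(x+y)+u(x-y)-2u(x)\le h(|y|).
\end{equation}
Thus $\tilde u_x\in\cF$, and $\MA u(x)=I(\tilde u_x)$.

\section{Evaluating the operator by averages}\label{s:averages}

For a continuous function $f$ and $r>0$, consider the least average
\[ A_r(f)=\inf\Big\{\frac1{|B_r|}\int_E f\dd y :
   E\text{ bounded and measurable},\ |E|=|B_r|\Big\}\in[-\infty,\infty). \]
Directly from the definition, $A_r$ is monotone, concave and translation
invariant, and $A_r(f+c)=A_r(f)+c$ for constants $c$. Testing with one set $E$
at a time gives
\begin{equation}\label{e:usc}
\limsup_{n\to\infty}A_r(f_n)\le A_r(f)
\qquad\text{if $f_n\to f$ locally uniformly.}
\end{equation}
As $A_r(f)=A_1(f(ry))$, it follows that $r\mapsto A_r(f)$ is upper
semicontinuous, hence measurable. We integrate in $r$ against the measure
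\[ \dd\nu(r)=(d+s)|B_1|\,r^{-1-s}\dd r,
   \qquad\text{and set}\quad C_0=\int_0^\infty h\dd\nu . \]
The constant $C_0$ is finite because $1<s<2$.

Let $f\in\cF$. The choice $E=B_r$ gives $0\le A_r(f)\le h(r)$, and this bound
justifies every use of dominated convergence below. Moreover, for every
measurable set $E$ with $|E|=|B_r|$, bounded or not, and every $R>0$,
\begin{equation}\label{e:exchange}
|B_r|\,A_r(f)\le\int_{E\cap B_R}f\dd y+h(2r)\,|E\setminus B_R| .
\end{equation}
Indeed, $|B_{2r}\setminus E|\ge|E|$, so we may exchange $E\setminus B_R$ for a
subset of $B_{2r}\setminus E$ of the same measure, on which $f\le h(2r)$.

\begin{prop}\label{p:formula}
If $f\in\cF$, then $\displaystyle I(f)=\int_0^\infty A_r(f)\dd\nu(r)$.
\end{prop}

\begin{proof}
Let $K$ be admissible and $E_r=\{K>r^{-d-s}\}$. Writing
$K=\int_0^\infty\chi_{\{K>t\}}\dd t$ and substituting $t=r^{-d-s}$, we get, for
any measurable $g\ge0$,
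\begin{equation}\label{e:layers}
\int_{\R^d}gK\dd y
=\int_0^\infty\Big(\frac1{|B_r|}\int_{E_r}g\dd y\Big)\dd\nu(r).
\end{equation}
Letting $R\to\infty$ in \eqref{e:exchange} shows that the average of $f$ on
$E_r$ is at least $A_r(f)$. Hence $I(f)\ge\int_0^\infty A_r(f)\dd\nu$.

For the other inequality, let $0<\delta<1$ and $g(y)=f(y)+\delta h(|y|)$. This
function increases strictly from $0$ to $\infty$ along each ray from the origin.
Its level sets are therefore null, and $V(t)=|\{g<t\}|$ is an increasing
homeomorphism of $[0,\infty)$. The kernel
\[ K(y)=\big(V(g(y))/|B_1|\big)^{-(d+s)/d} \]
has $E_r=\{g<V^{-1}(|B_r|)\}$, so it is admissible. A sublevel set of $g$
minimizes $\int_Eg$ among the sets $E$ of its volume. Thus \eqref{e:layers}
gives
\[ I(f)\le\int_{\R^d}gK\dd y
   =\int_0^\infty A_r\big(f(y)+\delta h(|y|)\big)\dd\nu(r). \]
The last integrand is at most $2h(r)$. By monotonicity and \eqref{e:usc}, it
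tends to $A_r(f)$ as $\delta\to0$. Dominated convergence finishes the proof.
\end{proof}

\section{Three properties of the averages}\label{s:properties}

We first show that the averages are small when $f$ is small on a long segment.

\begin{lemma}[Long segments]\label{l:long}
Let $f_n\in\cF$, and suppose that $f_n(y_n)/|y_n|\to0$ for some points with
$|y_n|\to\infty$. Then $A_r(f_n)\to0$ for every $r>0$, and $I(f_n)\to0$.
\end{lemma}

\begin{proof}
Given $\delta>0$, choose $R$ so that the $\delta$-neighborhood of a segment of
length $R$ has volume at least $|B_r|$. Once $|y_n|\ge R$, convexity gives
$f_n\le Rf_n(y_n)/|y_n|$ on the segment from $0$ to $Ry_n/|y_n|$. Taking $E$ in
the $\delta$-neighborhood of this segment, we obtain
\[ 0\le A_r(f_n)\le Rf_n(y_n)/|y_n|+2L\delta . \]
Let $n\to\infty$ and then $\delta\to0$. The claim about $I(f_n)$ follows from
Proposition \ref{p:formula} and dominated convergence.
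\end{proof}

\begin{lemma}[Continuity]\label{l:continuity}
If $f_n,f\in\cF$ and $f_n\to f$ locally uniformly, then $A_r(f_n)\to A_r(f)$ for
every $r>0$.
\end{lemma}

\begin{proof}
By \eqref{e:usc}, we only need $A_r(f)\le\liminf A_r(f_n)$. If $f$ does not tend
to infinity at infinity, then $A_r(f)=0$ by Lemma \ref{l:long} applied to the
constant sequence $f$, and we are done. Otherwise, fix $R$ with $f>h(2r)$ on
$\partial B_R$. For large $n$ we have $f_n>h(2r)$ on $\partial B_R$, and hence
everywhere outside $B_R$. The right hand side of \eqref{e:exchange} is then at
most $\int_Ef_n+|B_r|\sup_{B_R}|f-f_n|$. Taking the infimum in $E$ gives
$A_r(f)\le A_r(f_n)+\sup_{B_R}|f-f_n|$.
\end{proof}

The last lemma measures the loss from using a slope other than the gradient.

\begin{lemma}[Changing the slope]\label{l:slope}
For $u\in\cC$, $x,q\in\R^d$ and $r>0$,
\[ A_r\big(\tilde u_x(y)-q\cdot y\big)\le h(r)-\frac{|q|^2}{4M}. \]
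\end{lemma}

\begin{proof}
For any $z\in\R^d$ we have
\[ \tilde u_x(z+y)
   =\tilde u_x(z)+y\cdot\big(\grad u(x+z)-\grad u(x)\big)+\tilde u_{x+z}(y). \]
The middle term has average zero over $y\in B_r$. By \eqref{e:second}, the set
$E=B_r(z)$ therefore gives the upper bound $M|z|^2+h(r)-q\cdot z$. Take
$z=q/(2M)$.
\end{proof}

\section{The global problem}\label{s:problem}

We begin with uniqueness.

\begin{prop}\label{p:unique}
Problem \eqref{e:problem} has at most one solution.
\end{prop}

\begin{proof}
A solution has a supporting plane at every point, so it is convex and
continuous. Let $u$ and $v$ be solutions, with $u>v$ somewhere. Since $u-v\to0$
at infinity, $u-v$ has a positive maximum at some point $x$. Then
$u(x+y)-u(x)\le v(x+y)-v(x)$ for all $y$. Hence
$\partial u(x)\subset\partial v(x)$ and $\MA u(x)\le\MA v(x)$. The equation now
gives $u(x)\le v(x)$, a contradiction.
\end{proof}

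For $\eps>0$ and $u\in\cC$, we define the truncated operator
\begin{equation}\label{e:truncated}
N_\eps u(x)=\sup_{q\in\R^d}\int_\eps^\infty
   A_r\big(\tilde u_x(y)-q\cdot y\big)\dd\nu(r).
\end{equation}
By Lemma \ref{l:slope}, each integral is well defined in $[-\infty,C_0]$. The
one with $q=0$ is nonnegative. Thus
\begin{equation}\label{e:Nbound}
0\le N_\eps u\le C_0 .
\end{equation}
The total mass $m_\eps=\nu((\eps,\infty))$ is finite, and it tends to infinity
as $\eps\to0$.

\begin{lemma}[The truncated problem]\label{l:fixed}
For each $\eps>0$ there is a unique $u_\eps\in\cC$ such that
$N_\eps u_\eps=u_\eps-\varphi$.
\end{lemma}

\begin{proof}
Write $m=m_\eps$ and $Su=mu+N_\eps u$. We look for a fixed point of
\[ Tu=\frac{\varphi+Su}{1+m}. \]
Setting $b=\grad u(x)+q$, and then using the translation invariance of $A_r$, we
find
\begin{align}
Su(x)&=\sup_{b\in\R^d}\int_\eps^\infty
        A_r\big(u(x+y)-b\cdot y\big)\dd\nu(r) \label{e:S1}\\
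     &=\sup_{b\in\R^d}\Big\{m\,b\cdot x+\int_\eps^\infty
        A_r\big(u(y)-b\cdot y\big)\dd\nu(r)\Big\}. \label{e:S2}
\end{align}
By \eqref{e:S2}, $Su$ is a supremum of affine functions, so it is convex. By
\eqref{e:S1}, $S$ commutes with translations, and for $u,v\in\cC$ and $c\in\R$,
\begin{gather}
u\le v+c\quad\Longrightarrow\quad Su\le Sv+mc, \label{e:monotone}\\
\frac{Su+Sv}2\le S\Big(\frac{u+v}2\Big). \label{e:concave}
\end{gather}
To see \eqref{e:concave}, take a slope $b_1$ for $u$ and a slope $b_2$ for $v$,
use $(b_1+b_2)/2$ for $(u+v)/2$, and recall that $A_r$ is concave.

We combine these properties with the bounds \eqref{e:bounds} for $u$, and get
\begin{align*}
Su(x+z)&=S[u(\cdot+z)](x)\le Su(x)+mL|z|,\\
\frac{Su(x+z)+Su(x-z)}2&\le S\Big[\frac{u(\cdot+z)+u(\cdot-z)}2\Big](x)
   \le Su(x)+\frac{mM}2|z|^2 .
\end{align*}
So $Su/m$ is convex and satisfies \eqref{e:bounds}. By \eqref{e:Nbound}, it
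differs from $u$ by a bounded function. Hence $Su/m\in\cC$, and $Tu\in\cC$ as a
convex combination of $\varphi$ and $Su/m$. Finally, \eqref{e:monotone} gives
\[ \|Tu-Tv\|_{L^\infty}\le\frac m{1+m}\|u-v\|_{L^\infty}. \]
The contraction mapping theorem provides a unique fixed point in $\cC$.
\end{proof}

The functions $u_\eps$ are $L$-Lipschitz, and $0\le u_\eps-\varphi\le C_0$ by
\eqref{e:Nbound}. By the Arzel\`a-Ascoli theorem, there is a sequence
$\eps_n\to0$ along which $u_n=u_{\eps_n}$ converges locally uniformly to a
function $u$. Convexity, the bounds \eqref{e:bounds} and the bound on
$u_n-\varphi$ pass to the limit, so $u\in\cC$.

\begin{lemma}[The limit solves the equation]\label{l:limit}
We have $\MA u=u-\varphi$ at every point.
\end{lemma}

\begin{proof}
Fix $x$. Every limit point of the bounded sequence $\grad u_n(x)$ lies in
$\partial u(x)=\{\grad u(x)\}$. Therefore the functions
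\[ f_n(y)=u_n(x+y)-u_n(x)-y\cdot\grad u_n(x), \]
which belong to $\cF$, converge locally uniformly to $f=\tilde u_x$.

Take $q=0$ in \eqref{e:truncated}. By Lemma \ref{l:continuity} and dominated
convergence,
\[ u(x)-\varphi(x)=\lim_{n\to\infty}N_{\eps_n}u_n(x)
   \ge\lim_{n\to\infty}\int_{\eps_n}^\infty A_r(f_n)\dd\nu
   =\int_0^\infty A_r(f)\dd\nu . \]

Now choose $q_n$ which attains the supremum in $N_{\eps_n}u_n(x)$ up to an error
$1/n$. By \eqref{e:Nbound} and Lemma \ref{l:slope},
\[ -\frac1n\le\int_{\eps_n}^\infty A_r\big(f_n(y)-q_n\cdot y\big)\dd\nu
   \le C_0-m_{\eps_n}\frac{|q_n|^2}{4M}. \]
Since $m_{\eps_n}\to\infty$, this forces $q_n\to0$. Hence
$f_n(y)-q_n\cdot y\to f(y)$ locally uniformly. The integrands are bounded above
by $h\in L^1(\nu)$, again by Lemma \ref{l:slope}. Fatou's lemma and
\eqref{e:usc} then give
\[ u(x)-\varphi(x)
   =\lim_{n\to\infty}\int_{\eps_n}^\infty
      A_r\big(f_n(y)-q_n\cdot y\big)\dd\nu
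   \le\int_0^\infty A_r(f)\dd\nu . \]
By Proposition \ref{p:formula}, the last integral equals $I(f)=\MA u(x)$.
\end{proof}

It remains to check the condition at infinity. By the equation, this reduces to
a property of every function in $\cC$.

\begin{lemma}[Decay]\label{l:decay}
If $u\in\cC$, then $\MA u(x)\to0$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
By compactness of the sphere, it suffices to consider points $x_n=R_ne_n$ with
$R_n\to\infty$ and unit vectors $e_n\to e$. Since $u$ is convex and Lipschitz,
$u(Re)/R$ has a finite limit $\lambda$ as $R\to\infty$. The Lipschitz bound then
gives $u(x_n)=\lambda R_n+o(R_n)$ and $u(2x_n)=2\lambda R_n+o(R_n)$. By
\eqref{e:second},
\[ 0\le\tilde u_{x_n}(x_n)\le u(2x_n)+u(0)-2u(x_n)=o(R_n). \]
Apply Lemma \ref{l:long} with $f_n=\tilde u_{x_n}$ and $y_n=x_n$.
\end{proof}

Lemmas \ref{l:limit} and \ref{l:decay} show that the limit $u\in\cC$ solves
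\eqref{e:problem}, and Proposition \ref{p:unique} shows that there is no other
solution. We have proved the following result, which contains
\cite[Theorem 5.9]{CS}.

\begin{thm}\label{t:main}
Let $s\in(1,2)$, and let $\varphi\in C^{1,1}(\R^d)$ be convex, with
$|\grad\varphi|\le L$ and $D^2\varphi\le M\,\mathrm{Id}$. There is exactly one
function $u:\R^d\to\R$ such that $\MA u=u-\varphi$ at every point and
$u-\varphi\to0$ at infinity. It belongs to $C^{1,1}(\R^d)$ and satisfies
\[ |\grad u|\le L,\qquad 0\le D^2u\le M\,\mathrm{Id}. \]
\end{thm}

\section{Further remarks and a question}

\subsection{The bound on the Hessian of the datum}\label{s:hessian}

For $d\ge2$, a global $C^{1,1}$ solution may fail to exist if $\varphi$ is only
$C^\infty$, strictly convex and asymptotic to a cone. Let $\varphi(x)=k(|x|)$,
where $k$ is even and smooth, with $k''>0$ and $|k'|\le1$. This function is
asymptotic to a multiple of $|x|$.

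Suppose that \eqref{e:problem} has a solution with $D^2u\le M\,\mathrm{Id}$.
Since $u$ is convex and $u-\varphi$ is bounded, $u$ satisfies \eqref{e:bounds}
with $L=1$. So $\tilde u_x\in\cF$, and $0\le u-\varphi\le C_0$ by Proposition
\ref{p:formula}. If $y\perp x$ and $|y|^2=|x|$, then
$\varphi(x\pm y)\le\varphi(x)+1/2$, and \eqref{e:second} gives
$\tilde u_x(y)\le1+2C_0$. Therefore $u(x)-\varphi(x)\le\omega_M(|x|)$, where
\[ \omega_M(R)=\sup\big\{I(f): f\in\cF,\
   f(y)\le1+2C_0\text{ for some }|y|=\sqrt R\big\}. \]
The function $\omega_M$ does not depend on $k$, and it tends to zero as
$R\to\infty$ by Lemma \ref{l:long}. Taking second differences along a ray, we
obtain
\[ k(R+t)+k(R-t)-2k(R)\le Mt^2+2\omega_M(R)\qquad\text{for }0<t<R. \]

For $j\ge1$, let $t_j=4^{-j}$ and choose $R_j\ge j$ with
$\omega_j(R_j)\le t_j^2$. We can choose $k$ so that $k''$ has integral at least
$2^{-j-1}$ on $[R_j-t_j/2,R_j+t_j/2]$ for every $j$. At $(R,t)=(R_j,t_j)$ the
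left hand side above is then at least $2^{-j-2}t_j$. A solution with bounded
Hessian would allow $M=j$ for all large $j$. This would give
$2^{-j-2}\le(j+2)4^{-j}$ for all large $j$, which is false.

\subsection{Convergence of the approximations}

By uniqueness, the whole family $u_\eps$ converges locally uniformly to $u$. The
error in one direction is easy to bound. Let
$\eta=\int_0^\eps h\dd\nu\le C\eps^{2-s}$. The choice $q=0$ gives
$N_\eps u\ge u-\varphi-\eta$, that is, $T(u-\eta)\ge u-\eta$. Iterating the
monotone contraction $T$, we get $u_\eps\ge u-C\eps^{2-s}$.

\medskip
\noindent\textbf{Question.} Is it also true that $u_\eps\le u+C\eps^{2-s}$?

\begin{thebibliography}{9}

\bibitem{BS} G. Barles and P. E. Souganidis.
Convergence of approximation schemes for fully nonlinear second order equations.
\emph{Asymptotic Anal.} 4 (1991), 271--283.

\bibitem{Blackwell} D. Blackwell.
Discounted dynamic programming.
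\emph{Ann. Math. Statist.} 36 (1965), 226--235.

\bibitem{BCMR} P. Blanc, F. Charro, J. J. Manfredi and J. D. Rossi.
A nonlinear mean value property for Monge-Amp\`ere. arXiv:2006.10024.

\bibitem{CC} L. Caffarelli and F. Charro.
On a fractional Monge-Amp\`ere operator. arXiv:1402.6370.

\bibitem{CS} L. Caffarelli and L. Silvestre.
A nonlocal Monge-Amp\`ere equation.
\emph{Comm. Anal. Geom.} 24 (2016), 307--335.
Statement numbers refer to arXiv:1410.0268.

\bibitem{CSC} L. Caffarelli and M. Soria-Carro.
On a family of fully nonlinear integro-differential operators: from fractional
Laplacian to nonlocal Monge-Amp\`ere. arXiv:2111.12781.

\bibitem{HS} H. Huang and B. A. Slomka.
Approximations of convex bodies by measure-generated sets. arXiv:1706.07112.

\end{thebibliography}

\end{document}
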